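\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Bounds on Niobium Vacancies in Lithium Niobate}
\centerline{\large\bf for All Arrangements of the Cation Defects}
\vspace{0.8cm}

\begin{center}
\begin{minipage}{12cm}
\noindent{\bf Abstract}

\vspace{8pt}
{\small\noindent
The preference of Li-deficient LiNbO$_3$ for Li vacancies has been inferred from the energies of isolated defects and selected clusters. We derive bounds that cover every cation arrangement at finite defect concentration, in a lattice model with long-range Coulomb interaction. For equivalent Li--Nb contacts, the lowest energy of the Li vacancy model is found exactly. It is attained by a phase of composition LiNb$_3$O$_8$. The condition for this to be the ground state is located to within 5\%, and it is much stricter than the usual test on defect pairs. At any temperature, Nb vacancies with few antisite neighbors obey an exponential bound that is independent of the concentration.}
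\end{minipage}
\end{center}

\section{Introduction}

Lithium niobate (LiNbO$_3$) is a standard material of electro-optics, nonlinear optics and acoustics. Crystals pulled from the congruent melt have [Li]/[Nb]$\,\approx0.94$, so several percent of their Li sites are defective. Table 1 recalls three proposals for keeping such a crystal neutral.

\begin{center}
Table 1. Defect models of Li-deficient LiNbO$_3$

\vspace{0.3cm}
\begin{tabular}{|c|c|c|}\hline
Model & Neutral unit & Proposed in\\ \hline
1 (O vacancy) & 2V$_{\rm Li}$ + V$_{\rm O}$ & \cite{Fay}\\ \hline
2 (Li vacancy) & Nb$_{\rm Li}$ + 4V$_{\rm Li}$ & \cite{Lerner}\\ \hline
3 (Nb vacancy) & 5Nb$_{\rm Li}$ + 4V$_{\rm Nb}$ & \cite{AM}\\ \hline
\end{tabular}
\end{center}

Density measurements speak against model 1 \cite{Lerner,AM}. The remaining question is which sublattice carries the cation vacancies.

Donnerberg {\it et al.} compared the models by shell-model simulation and noted that ilmenite-like stacking brings model 3 much closer to model 2 \cite{Donner}. Feng {\it et al.} refitted the potential and obtained 3.01 eV per removed Li$_2$O for model 2. For model 3 they obtained 10.89 eV, or 4.68 eV when each Nb vacancy is bound to an antisite \cite{Feng}. Density functional studies of point defects and clusters also favor model 2 \cite{Xu1,Xu2}. Li, Schmidt and Sanna, however, found the Nb vacancy more stable than earlier work had \cite{LSS1}. They also found that clustering lowers all the formation energies considerably. Model 2 then has the lower total energy, and model 3 the lower energy per point defect \cite{LSS2}.

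Each of these studies examines a finite list of arrangements. Such a list cannot exclude a better arrangement of the highly charged defects of model 3, or a mixture of the two models. Nor does it control the interactions in a concentrated crystal at finite temperature. We know of no earlier bound that does either.

Here we obtain such bounds for a lattice Coulomb model whose inputs are published defect energies and permittivities. Section 3 bounds the energy of every arrangement and solves the ground-state problem. Section 4 bounds the thermal abundance of Nb vacancies. All numbers follow from the derived formulas, and no simulation is used.

Two known ideas enter. The lower bounds use the positivity of the electrostatic energy in the manner of Onsager \cite{Onsager}, and their equality case is a local neutrality rule like Anderson's for spinels \cite{Anderson}. The thermal bound adapts isotropic averaging for the one-component Coulomb gas \cite{Thoma}, which is related to a ground-state argument of Lieb, to a lattice with unequal valences.

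\section{Parameterization}

The Nb sites form a Bravais lattice $B$. Its primitive vectors $a_1,a_2,a_3$ are nearly orthogonal, and their sum lies along the polar axis. The Li sites form a translate $A$ of this lattice. Every site lies inside a cell of the other sublattice, which we call its {\it cube}, and has eight {\it contacts} with the corners. Their lengths are 3.01, 3.05 (three), 3.38 (three) and 3.92 \AA.

We take a periodic crystal of $N=L^3$ formula units, with $L\ge4$ even and all O sites filled. Each cation site $i$ has valence $z_i=5$, 1 or 0. Its effective charge is $q_i=z_i-1$ on $A$ and $q_i=z_i-5$ on $B$. The possible defects are Nb$_{\rm Li}$, V$_{\rm Li}$, V$_{\rm Nb}$ and Li$_{\rm Nb}$, with charges $4,-1,-5,-4$. ``Antisite'' always means Nb$_{\rm Li}$.

The crystal contains $N+X$ niobium ions, $N-5X$ lithium ions and $4X$ vacancies. The congruent composition has $X/N\approx0.01$. Let $N_V$ and $N_L$ count V$_{\rm Nb}$ and Li$_{\rm Nb}$. Model 2 is $N_V=N_L=0$, and model 3 is $N_V=4X$, $N_L=0$.

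The interaction comes from Gauss's law on the network of contacts. Give the eight contacts positive weights that sum to one, and let $p$ be the resulting symmetric stochastic matrix on $A\cup B$. Put $G=\lambda(1-p)^{-1}$ on functions of zero mean, and $G=0$ on constants. An inversion exchanges $A$ and $B$ and preserves $p$, so all the $G_{ii}$ are equal. Let $G_0$ be their limit as $L\to\infty$. The energy of an arrangement is
\begin{equation}
H=\sum_{\rm defects}E({\rm defect})+\tfrac12\langle q,Gq\rangle-\tfrac12G_0\|q\|^2 . \label{H}
\end{equation}
Here $E$ is the formation energy of an isolated defect, including its lattice relaxation. The last term removes the self-energy, which $E$ already contains.

At fixed composition only two combinations of formation energies matter:
\begin{align}
\Delta&=E({\rm V_{Nb}})+E({\rm Nb_{Li}})-E({\rm V_{Li}}),\\
D&=E({\rm V_{Nb}})-E({\rm Li_{Nb}})-E({\rm V_{Li}}).
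\end{align}
They are the energies released when a Nb ion or a Li ion moves from a distant Li site into a Nb vacancy. We also need
\begin{equation}
J=20(G_0-\lambda),\qquad \Delta_0=J+10\lambda . \label{J}
\end{equation}
On the infinite lattice $\sum_jp_{bj}G_{bj}=G_0-\lambda$. Hence $J$ is the binding energy of a V$_{\rm Nb}$--Nb$_{\rm Li}$ pair, averaged over the contacts.

For {\it equal weights} the network is body-centered cubic, and Watson's integral \cite{Watson} gives $G_0=1.39320\lambda$. Thus $J=7.864\lambda$ and $\Delta_0=17.864\lambda$. At large distance $\rho$ one has $G\simeq\lambda a/\pi\rho$, where $a^3$ is the volume per formula unit and $a=3.757$ \AA. Matching this to Coulomb's law gives $\lambda=12.04\ {\rm eV}/\varepsilon$. We use $\varepsilon=(\varepsilon_{11}^2\varepsilon_{33})^{1/3}$ for three sets of permittivities quoted in \cite{Feng}.

\begin{center}
Table 2. Parameters for equal weights (energies in eV)

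\vspace{0.3cm}
\begin{tabular}{|l|c|c|c|}\hline
 & Measured, & Measured, & Shell model,\\
 & low frequency & high frequency & static\\ \hline
$\varepsilon_{11},\ \varepsilon_{33}$ & 84.1, 28.1 & 46.5, 27.3 & 27.48, 40.74\\ \hline
$\varepsilon$ & 58.4 & 38.9 & 31.3\\ \hline
$\lambda$ & 0.206 & 0.309 & 0.384\\ \hline
$J$ & 1.62 & 2.43 & 3.02\\ \hline
$\Delta_0$ & 3.69 & 5.52 & 6.87\\ \hline
$\Delta_0+13\lambda/16$ & 3.85 & 5.78 & 7.18\\ \hline
\end{tabular}
\end{center}

The energies of \cite{Feng} give $\Delta=129.46-114.82-8.73=5.91$ eV. The pair binding energies found there for the first three shells are 4.66, 2.35 and 1.91 eV. With multiplicities 1, 3, 3 their mean is 2.49 eV, close to $J$ in the middle column. We therefore regard that column as the most representative. Equal weights do not reproduce the spread of the three values, so we allow arbitrary weights where we can.

The energy of Li$_{\rm Nb}$ is not given in \cite{Feng}, and we keep $D$ free in the derivations. When a number is needed we assume $D=\Delta/5$, which holds if the energy released is proportional to the valence moved.

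\section{Formation energy of an arbitrary defect arrangement}

Define
\begin{equation}
E_*=E({\rm Nb_{Li}})+4E({\rm V_{Li}})-\tfrac12J,\qquad u=\Delta-\Delta_0,\qquad v=\Delta-D-\tfrac45\Delta_0 .
\end{equation}
If $D=\Delta/5$, then $v=4u/5$. If Li$_{\rm Nb}$ is excluded, as in Table 1, all terms and conditions involving $v$ drop out.

\vspace{0.3cm}
\noindent{\bf Result 1.} {\it
(a) For any weights and any arrangement,
\begin{equation}
H\ge XE_*+\sum_{b\,=\,{\rm V_{Nb}}}\Big[u-\tfrac52\lambda+\tfrac12\lambda(5-4\mu_b)^2\Big]+vN_L , \label{a}
\end{equation}
where $\mu_b$ is the total weight of the contacts from $b$ to antisites.

For equal weights the following also hold.

(b) Every arrangement satisfies
\begin{equation}
H\ge XE_*+\big(u-\tfrac{13}{16}\lambda\big)N_V+\big(v-\tfrac9{16}\lambda\big)N_L . \label{b}
\end{equation}

(c) For every $X\le N/8$ some arrangement of model 2 has $H\le XE_*+C\lambda X^{2/3}$, with $C$ an absolute constant. At $X=N/8$ one has $H=XE_*$ exactly.

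(d) For $X=nL^2$ with integer $1\le n\le L/5$, some arrangement with $N_V=2X$ and $N_L=0$ has $H=X(E_*+2u)$.}

\vspace{0.3cm}
\noindent{\it An exact form of the energy.} Let $M$ be the block of $p$ that maps functions on $A$ to functions on $B$, and put
\[
r=q_B+Mq_A .
\]
Thus $r_b$ is the charge at $b$ plus the mean charge on its cube. Since the crystal is neutral,
\[
\frac1{2\lambda}\langle q,Gq\rangle=\max_f\Big[\langle q,f\rangle-\tfrac12\langle f,(1-p)f\rangle\Big].
\]
The maximum over $f_A$ is at $f_A=q_A+M^tf_B$. This gives $\frac12\langle q,Gq\rangle=\frac12\lambda\|q_A\|^2+\lambda W$, where
\begin{equation}
W=\max_{f\ {\rm on}\ B}\Big[\langle r,f\rangle-\tfrac12\langle f,(1-MM^t)f\rangle\Big]. \label{W}
\end{equation}
There are $X+N_V+N_L$ antisites and $4X-N_V$ Li vacancies. Hence
\[
\|q_A\|^2=20X+15N_V+16N_L,\qquad \|q_B\|^2=25N_V+16N_L .
\]
The first sum in (\ref{H}) equals $X[E({\rm Nb_{Li}})+4E({\rm V_{Li}})]+\Delta N_V+(\Delta-D)N_L$. Inserting $G_0=\lambda+J/20$, we obtain
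\begin{equation}
H=XE_*+\big(u-\tfrac52\lambda\big)N_V+vN_L+\lambda W . \label{id}
\end{equation}

\noindent{\it Derivation of (a).} The choice $f=r$ in (\ref{W}) gives
\begin{equation}
W\ge\tfrac12\|r\|^2 . \label{W1}
\end{equation}
At a Nb vacancy $r_b\le-5+4\mu_b<0$. Keeping only these sites in (\ref{W1}) yields (\ref{a}).

\vspace{0.3cm}
\noindent{\it Derivation of (b).} By (\ref{id}) it suffices to show that
\begin{equation}
W\ge\tfrac{27}{16}N_V-\tfrac9{16}N_L . \label{goal}
\end{equation}
Let $S$ be the set of $B$ sites that do not hold Nb. Let $m_b$ be the number of antisites on the cube of $b$, and $e_b=8-m_b$. Put $s_b=1$ for V$_{\rm Nb}$ and $s_b=0$ for Li$_{\rm Nb}$. Then
\begin{equation}
r_b\le-(s_b+e_b/2)\quad(b\in S),\qquad r_b\ge(5m_b-8)/8\quad(b\in B\setminus S). \label{rb}
\end{equation}
Call a face a {\it boundary face} if it separates the cube of a site in $S$ from that of a site in $B\setminus S$. Let $F$ be the number of boundary faces. We combine two estimates, in which these faces appear with opposite signs.

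For the first estimate, give a face the value $d=9/8$ if all four of its corners are antisites, $d=3/8$ if exactly three are, and $d=0$ otherwise. We claim that for $b\in B\setminus S$ the six faces of its cube have $\sum d\le r_b^2/2$. This is trivial for $m_b\le2$. For larger $m_b$ it follows from (\ref{rb}) and this comparison:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$m_b$ & 3&4&5&6&7&8\\ \hline
upper bound on $128\sum d$ & 48&144&240&432&576&864\\ \hline
$(5m_b-8)^2$ & 49&144&289&484&729&1024\\ \hline
\end{tabular}
\end{center}
To check the middle row, note that each of the three pairs of opposite faces shares out the $m_b$ antisites.
\begin{itemize}
\item Three corners lie on at most one common face.
\item With four antisites, either one face is full and the rest contribute nothing, or each pair contributes at most $3/8$.
\item With five, at most one face is full, and every other pair contributes $3/8$.
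\item With six, seven and eight, each pair contributes at most $9/8$, $12/8$ and $18/8$.
\end{itemize}
Therefore (\ref{W1}) implies
\begin{equation}
W\ge\tfrac12\sum_{b\in S}(s_b+e_b/2)^2+\sum_{\rm boundary\ faces}d . \label{first}
\end{equation}

For the second estimate, take $f=-3\chi$ in (\ref{W}), where $\chi$ is the indicator of $S$. The Fourier symbol of $MM^t$ is $\gamma^2=\prod_i\cos^2(k_i/2)$, and $1-\gamma^2\le\sum_i\sin^2(k_i/2)$. Hence $\langle\chi,(1-MM^t)\chi\rangle\le F/4$, and
\begin{equation}
W\ge3\sum_{b\in S}(s_b+e_b/2)-\tfrac98F . \label{second}
\end{equation}

Add (\ref{first}) and (\ref{second}). Each boundary face leaves a loss $9/8-d$, which we assign to its site in $S$. This loss is at most $9/8$, and at most $3/4$ times the number of its corners that are not antisites. A cube has six faces and each corner lies on three, so site $b$ loses at most $\frac94\min(e_b,3)$. Thus
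\[
2W\ge\sum_{b\in S}\Big[\tfrac12(s_b+e_b/2)^2+3(s_b+e_b/2)-\tfrac94\min(e_b,3)\Big].
\]
For $e_b=0,1,2,3$ the bracket equals $\frac72,\frac{27}8,\frac72,\frac{31}8$ when $s_b=1$, and $0,-\frac58,-1,-\frac98$ when $s_b=0$. It increases for $e_b\ge3$. This proves (\ref{goal}).

\vspace{0.3cm}
\noindent{\it Derivation of (c).} Consider an antisite at the origin of $A$, with Li vacancies at $a_1$, $a_2$, $a_3$ and $-(a_1+a_2+a_3)$. Its charge distribution $\kappa$ has zero total charge and zero dipole moment. The five sites are distinct modulo the lattice $\Lambda$ generated by the $2a_i$. Translates of this complex by $\Lambda$ therefore never overlap.

Place complexes at a set $Y\subset\Lambda$ of $X$ points. If $Y=\Lambda$, every cube contains one antisite and four vacancies, because its corners represent each class modulo $\Lambda$ once. Then $r=0$, $W=0$ and $H=XE_*$.

For general $Y$, with $k\in[-\pi,\pi]^3$,
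\[
W=\frac1{2N}\sum_{k\ne0}|\hat 1_Y(k)|^2\,\frac{|\hat\kappa(k)|^2\gamma^2}{1-\gamma^2}.
\]
The last fraction is at most a constant times $\sum_i\sin^2k_i$. This needs checking only near the points where every $k_i$ is 0 or $\pm\pi$. Near $k=0$ it follows from $\hat\kappa=O(|k|^2)$. At the other points $\gamma^2$ vanishes at least quadratically.

By Parseval's identity, $W$ is then at most a constant times the number of nearest-neighbor bonds of $\Lambda$ that leave $Y$. Filling a cubic block layer by layer makes this number $O(X^{2/3})$.

\vspace{0.3cm}
\noindent{\it Derivation of (d).} Number the cation planes parallel to $a_2$ and $a_3$, with $B$ planes even and $A$ planes odd. In an otherwise perfect crystal, fill planes $1,\dots,9$ with
\[
{\rm V,\ Nb,\ Nb,\ V,\ Nb,\ V,\ Nb,\ Nb,\ V},
\]
where V denotes an empty plane. This slab has $X=L^2$ and $N_V=2L^2$. On planes $0,2,\dots,10$,
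\[
r=\big(-\tfrac12,\tfrac32,-1,-1,\tfrac32,-\tfrac12\big),\qquad f=(0,2,-2,-2,2,0),
\]
with both zero elsewhere, solve $(1-MM^t)f=r$. On such layered functions the operator is $f_l\mapsto(2f_l-f_{l-2}-f_{l+2})/4$. Hence $W=\frac12\langle r,f\rangle=5L^2=\frac52N_V$. For $n$ slabs placed ten planes apart, the $f$ of one vanishes on the support of the $r$ of any other, so their energies add. Equation (\ref{id}) now gives (d).

\vspace{0.3cm}
\noindent{\it Consequences.} Take equal weights and a large crystal with fixed $0<X/N\le1/8$. By (a) and (c), the greatest binding energy that model 2 can reach is exactly $J/2$ per excess Nb ion.

If $u>13\lambda/16$ and $v>9\lambda/16$, then (b) and (c) force $N_V+N_L=O(X^{2/3})$ in every ground state. The Nb sublattice is then full up to a vanishing fraction of the defects. If $u<0$, the slabs of (d) lie below every arrangement of model 2. For the defects of models 2 and 3, or for $D=\Delta/5$, the critical value of $\Delta$ therefore satisfies
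\begin{equation}
17.86\,\lambda\le\Delta_c\le18.68\,\lambda . \label{crit}
\end{equation}
Comparing a bound V$_{\rm Nb}$--Nb$_{\rm Li}$ pair with a Li vacancy tests only whether $\Delta>J=7.86\lambda$. That test falls short by at least $10\lambda$, or about 3 eV.

\begin{center}
Table 3. Energies in eV for $\Delta=5.91$ eV, equal weights and $N_L=0$

\vspace{0.3cm}
\begin{tabular}{|l|c|c|c|}\hline
$\varepsilon$ & 58.4 & 38.9 & 31.3\\ \hline
Lowest energy of model 2 per Li$_2$O, $3.01-J/6$ & 2.74 & 2.61 & 2.51\\ \hline
Extra energy per V$_{\rm Nb}$ if all $m_b\le1$, at least & 3.80 & 2.74 & 1.97\\ \hline
Extra energy per V$_{\rm Nb}$ if all $m_b\le3$, at least & 2.97 & 1.51 & 0.44\\ \hline
Extra energy per V$_{\rm Nb}$, any arrangement, at least & 2.06 & 0.13 & $-1.27$\\ \hline
\end{tabular}
\end{center}

The extra energies in Table 3 are measured from $XE_*$. For all three permittivities, the best arrangement of model 2 lies below every mixture of models 2 and 3 whose Nb vacancies have at most three antisite neighbors. For both measured permittivities it lies below every mixture without restriction.

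\section{Intrinsic defect structure at finite temperature}

A congruent crystal is a solid solution and need not be near its ground state. We now bound its Nb vacancies directly, allowing all four defects. Either all cations are mobile, or the Nb ions are frozen in an arbitrary arrangement and only Li is mobile. Let $O$ be the nonempty set of sites holding a mobile ion.

Fix a vacant site $b$. Let $h(y)$ be the probability that a random walk with steps $p$, started at $y$, reaches $b$ before $O$. Thus $h(b)=1$, and $h=0$ on $O$. For $j\in O$, let $K_{bj}$ be the total weight of the paths from $j$ to $b$ whose intermediate sites avoid $O$ and $b$. The weight of a path is the product of its contact weights.

The function $(1-p)h$ vanishes outside $O\cup\{b\}$, equals $-K_{bj}$ at $j\in O$, and sums to zero. Its value at $b$ is at most one. Hence
\begin{equation}
(1-p)h=\sum_{j\in O}K_{bj}(\delta_b-\delta_j),\qquad\sum_{j\in O}K_{bj}\le1 . \label{K}
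\end{equation}

Put $\sigma_i=z_i-3$, which has zero mean at every composition. For a Nb vacancy $b$ define
\begin{gather}
\pi_j=\frac{K_{bj}(G_{bb}-G_{bj})}{\lambda}\ge0,\qquad \Gamma_b=-\langle h,\sigma\rangle-\sum_{j\in O}\pi_jz_j,\\
w=\min\Big(D,\frac\Delta5\Big)-\frac{\Delta_0}5,\qquad g_b=\lambda\Gamma_b+w\sum_{j\in O\cap A}K_{bj}.
\end{gather}
We show below that $g_b$ is controlled by the immediate surroundings of $b$.

\vspace{0.3cm}
\noindent{\bf Result 2.} {\it For any weights, composition and crystal size:

(a) If $g_b>0$, moving a suitable mobile ion into $b$ lowers $H$ by at least $g_b$, wherever the other defects lie.

(b) Let the mobile ions be in equilibrium at temperature $T$, and let $g\ge k_BT$. The mean number of Nb vacancies with $g_b\ge g$ is at most $4Xe^{-g/k_BT}$.}

\vspace{0.3cm}
\noindent{\it Derivation of (a).} Let $\varphi=G\sigma$. Taking the scalar product of (\ref{K}) with $\varphi$, and then with $G\delta_b$, gives
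\begin{equation}
\sum_jK_{bj}(\varphi_b-\varphi_j)=\lambda\langle h,\sigma\rangle,\qquad
\sum_j\pi_j=1-\frac1{2N}\sum_yh(y)\le1-\frac1{2N}. \label{sum}
\end{equation}
In the perfect crystal $\sigma$ equals $\sigma^0$, which is $-2$ on $A$ and $2$ on $B$. Since $p\sigma^0=-\sigma^0$, we have $Gq=\varphi-\lambda\sigma^0/2$.

Move the ion at $j$ into $b$. If $j\in A$, the shift between $Gq$ and $\varphi$ contributes $-2\lambda z_j$ to the energy change. The last term of (\ref{H}) contributes $4G_0z_j$, because $\|q\|^2$ falls by $8z_j$ for both $z_j=1$ and $z_j=5$. The formation energies contribute $-D$ for Li and $-\Delta$ for Nb. If $j\in B$, all three contributions vanish. As $4G_0-2\lambda=\Delta_0/5$, the energy change $\delta H_j$ obeys
\[
\frac{\delta H_j}{z_j}\le\varphi_b-\varphi_j+z_j(G_{bb}-G_{bj})-w\,1_{j\in A}.
\]
Multiply by $K_{bj}$, sum, and use (\ref{sum}):
\begin{equation}
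\sum_j\frac{K_{bj}}{z_j}\,\delta H_j\le-g_b . \label{mean}
\end{equation}
The weighting by $1/z_j$ has canceled the field of all distant defects exactly. Since $Z=\sum_jK_{bj}/z_j$ lies in $(0,1]$, some $\delta H_j$ is at most $-g_b/Z\le-g_b$.

\vspace{0.3cm}
\noindent{\it Derivation of (b).} Let $\beta=1/k_BT$. If $\beta g_b\ge1$, Jensen's inequality and (\ref{mean}) give
\begin{equation}
\sum_jK_{bj}e^{-\beta\delta H_j}\ge\sum_j\frac{K_{bj}}{z_j}e^{-\beta\delta H_j}\ge Ze^{\beta g_b/Z}\ge e^{\beta g_b}. \label{jensen}
\end{equation}
The last step holds because $Ze^{\beta g_b/Z}$ decreases in $Z$ on $(0,1]$.

Now sum the left side over all vacant sites $b$, on both sublattices, and take the thermal average. The move is a bijection on triples consisting of an arrangement, a vacant site and a site of $O$. The factor $e^{-\beta\delta H_j}$ turns the Boltzmann weight of the old arrangement into that of the new one. Reversing paths shows that $K_{bj}$ before the move equals $K_{jb}$ after it, since the allowed intermediate sites are the same. By (\ref{K}), the average is therefore at most the number of vacancies, $4X$. Each Nb vacancy with $g_b\ge g$ contributes at least $e^{\beta g}$ by (\ref{jensen}), which proves (b).

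\vspace{0.3cm}
\noindent{\it Evaluation of $g_b$.} Let the cube of $b$ contain $m$ antisites and $k$ Li vacancies. There are three useful cases.

(1) {\it All ions mobile, equal weights.} Here $h$ is supported on vacant sites and is at least $1/8$ at each vacant corner. Thus $-\langle h,\sigma\rangle\ge3(1+k/8)$. By cubic symmetry $G_{bb}-G_{bj}=\lambda(1-1/2N)$ at every corner, so each occupied corner has $\pi_j\ge(1-1/2N)/8$. By (\ref{sum}) the weight left over is at most $k/8$, and it falls on valences of at most 5. Hence $\sum_j\pi_jz_j\le1+m/2+k/2$, and
\begin{equation}
\Gamma_b\ge2-\frac m2-\frac k8 .
\end{equation}
If $w\ge0$, every Nb vacancy with $m\le2$ is unstable, whatever $k$ may be. For $k=0$, as in model 3, and for either sign of $w$,
\begin{equation}
g_b\ge\min\Big(D,\frac\Delta5\Big)-\frac J5-\frac{\lambda m}2 . \label{g}
\end{equation}

(2) {\it All ions mobile, arbitrary weights, $k=0$, one antisite at $j$.} Now $h=\delta_b$ and $\pi_j=p_{bj}R_{bj}/2$. Here $R_{bj}$ is the effective resistance between $b$ and $j$ in the network with conductances $p$. Every contact lies on a cycle, so $R_{bj}<1/p_{bj}$ and $\Gamma_b\ge2-4\pi_j>0$. For $w\ge0$ the bound pair of model 3 is thus unstable for every choice of weights, however strongly one contact dominates.

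(3) {\it Nb frozen, equal weights.} Since only Li moves, $\sum_j\pi_jz_j\le1$. If $m=k=0$, then $\Gamma_b\ge2$. If $b$ has one adjacent antisite and no other defect within three contacts, then $h=8/57$ at the antisite and $h=1/57$ at its seven Nb neighbors. This gives $\Gamma_b\ge28/19$. Mobile lithium alone therefore moves such vacancies to Li sites, leaving Li$_{\rm Nb}$ behind.

\begin{center}
Table 4. Upper bounds from (\ref{g}) on the fraction of all vacancies that are V$_{\rm Nb}$ with $k=0$ and at most $m$ antisite neighbors ($\varepsilon=38.9$, $D=\Delta/5$)

\vspace{0.3cm}
\begin{tabular}{|c|c|c|c|c|}\hline
$m$ & $g$ (eV) & 300 K & 1000 K & 1500 K\\ \hline
0 & 0.696 & $2.1\times10^{-12}$ & $3.2\times10^{-4}$ & $4.7\times10^{-3}$\\ \hline
1 & 0.541 & $8.2\times10^{-10}$ & $1.9\times10^{-3}$ & $1.6\times10^{-2}$\\ \hline
2 & 0.386 & $3.3\times10^{-7}$ & $1.2\times10^{-2}$ & $5.1\times10^{-2}$\\ \hline
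\end{tabular}
\end{center}

In model 3 with bound pairs, the fraction for $m=1$ would be close to one. The bound at 1000 K is 0.19\%. It becomes 0.02\% for $\varepsilon=58.4$ and 1.2\% for $\varepsilon=31.3$, so the conclusion does not depend on which column of Table 2 is used.

\section{Conclusion and discussion}

Diffraction studies support a full Nb sublattice in congruent LiNbO$_3$ \cite{Iyi,Zotov}, although a coexistence of Li and Nb vacancies has also been proposed \cite{Abdi}. Within the model (\ref{H}), we have extended the energetic case for Li vacancies from selected clusters to all cation arrangements. Result 1 gives the ground-state energy and a nearly sharp condition for model 2. Result 2 limits any admixture of dispersed Nb vacancies at every concentration and temperature.

The optimal arrangement at $X/N=1/8$ has composition Li$_{3/8}$Nb$_{9/8}$O$_3$, that is, LiNb$_3$O$_8$. This is the composition of the phase that precipitates when congruent crystals are annealed \cite{Svaasand}, and it was not an input. We claim agreement only in composition, not in crystal structure. The building block in (c), with three adjacent Li vacancies and a fourth on the polar axis, resembles the complex proposed by Kim {\it et al.} \cite{Kim}.

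The small margin of 0.13 eV in Table 3 has a simple origin. At $\Delta=\Delta_0$ and $D=\Delta_0/5$, the energy equals $\frac12\langle\sigma,G\sigma\rangle$ up to a constant and does not distinguish $A$ from $B$. A Nb vacancy surrounded by eight antisites is then a Li vacancy of the inverted crystal. Such vacancies can be excluded only by a preference of Nb for its own site, and (\ref{crit}) shows how much is needed. The slabs of (d) are of this kind, and are related to the stacking faults considered in \cite{Nassau,Donner}. With $\Delta=5.91$ eV, they undercut model 2 for the shell-model permittivity, while (\ref{b}) excludes them for $\varepsilon>38.1$. The margin is too small to decide this point for the real crystal.

The results are exact for (\ref{H}), but that model is an idealization. It omits interstitials, O vacancies, electronic defects, elastic interactions and the temperature dependence of the parameters. Parts (b)--(d) of Result 1 require equal weights. Table 4 assumes $D=\Delta/5$, and any shortfall in $D$ reduces $g$ by the same amount. We have not improved the individual formation energies, or the conclusion of \cite{Feng} on Li Frenkel disorder. First-principles values of $D$ and of the slab energy in (d) would test the two results directly.

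\end{document}
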